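\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Targeting and control of optical spatiotemporal chaos\\ from an arbitrarily small part of the beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for the standard model of a liquid crystal light valve with diffractive feedback, that real-space control needs to measure and act on only an arbitrarily small part of the beam. The control remains a pointwise proportional feedback, with a spatially shaped gain. At any pump and any spacing of the controlled patches, one static gain mask reproduces to any prescribed accuracy every still or moving pattern that whole-field control of given amplitude can display. An explicit time-periodic mask gives exact exponential convergence to every trajectory on the attractor, with a vanishing control signal. Both results hold from every initial state and uniformly in the system size.
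\end{abstract}

\maketitle

Feedback can hold a chaotic system on one of its unstable orbits ({\it control}) or steer it to a chosen state ({\it targeting}) \cite{review}. When the chaos extends in space, a further question arises: how much of the medium must be observed and acted upon?

In nonlinear optics, patterns were first selected by Fourier filtering \cite{filter}. Pastur {\it et al.} \cite{pastur} then controlled spatiotemporal chaos (STC) in real space, in a liquid crystal light valve (LCLV) loop. By feeding back the local difference between the observed and a reference intensity, they imposed hexagons, squares and frozen snapshots of the STC. The same scheme later synchronized the loop to a recording of its own dynamics \cite{ramazza}. Both experiments measured and modulated the entire controlled area. Mendoza {\it et al.} \cite{mendoza} studied localized corrections in the LCLV, and the number and position of the pinning points required.

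The general theory of localized control offers a tradeoff. Pinning by local feedback uses closely spaced controllers \cite{huqu}, and sparser arrays have been obtained with model-based linear control \cite{grigoriev}. Global stabilization theorems for parabolic equations allow actuators of small total area, but spread them over a mesh that is refined as the instability grows \cite{titi,azmi}. Stabilization to trajectories from a prescribed small region is known for small initial errors, by Riccati feedback of the state \cite{phan}. For nonlocal neural fields, recent work allows general relatively dense control sets, but requires a weak nonlinearity \cite{bombach}.

In this Letter we show that the LCLV model escapes this tradeoff. The controlled patches may be as small and as far apart as one likes, at any pump. Each controlled point uses only the intensity at that point, and convergence is global. The targets include every pattern that any bounded control can produce, although the patches cannot light most of that pattern directly. To our knowledge, no such result was known. We prove statements about the model, and report no experiment or simulation.

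The loop is described by the usual equation for the phase $\phi$ imprinted by the valve \cite{firth,pastur}. We measure time in relaxation times, length in diffusion lengths, and $\phi$ from its working point. Absorbing the Kerr coefficient into the intensities gives, for $x\in\mathbb R^2$,
\begin{gather}
\partial_t\phi=(\nabla^2-1)\phi+I[\phi]+u,\label{model}\\
I[\phi]=\mu|E[\phi]|^2,\qquad E[\phi]=S*e^{i\phi}.\nonumber
\end{gather}
Here $E$ is the feedback field, $u$ is the control, and $\mu\ne0$ is proportional to the pump and may have either sign. The transform $\hat S(k)$ is the aperture function times the Fresnel propagator. We assume only that $S$ is integrable and that $\hat S(k)=0$ for $|k|>q$. This covers smooth-edged apertures on the plane. It also covers sharp apertures on a periodic domain, where only the values of $\hat S$ on the reciprocal lattice matter. We normalize $\|S\|_1=1$ and put $P=|\mu|$.

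Let $\|\cdot\|$ be the supremum norm in $x$, and let $B_\Lambda$ be the bounded functions with spectrum in $|k|\le\Lambda$. Then $|E|\le1$, $I[\phi]\in B_{2q}$, and
\begin{equation}
\begin{split}
\|E[\phi]-E[\phi']\|&\le\|\phi-\phi'\|,\\
\|I[\phi]-I[\phi']\|&\le\min\{P,\,2P\|E[\phi]-E[\phi']\|\}.
\end{split}\label{lip}
\end{equation}

The control law is that of Ref.~\cite{pastur}, except that the gain is no longer uniform:
\begin{equation}
u=-\gamma(x,t)\,\big(I[\phi]-I_T\big).\label{law}
\end{equation}
As there, both signs of $u$ are obtained on top of a constant uniform bias, which shifts $\phi$ without changing $I$. If $\gamma=1$ everywhere, the feedback intensity is cancelled and control is immediate. We require instead that $\gamma$ vanish outside a set $\omega$ of square patches of side $a$, centred on the lattice $L\mathbb Z^2$. The numbers $0<a\le L/2$ are arbitrary. On a periodic domain of side $L$, the set $\omega$ is a single patch.

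Solutions are understood through Duhamel's formula, with
\begin{gather*}
G_s(x)=\frac{e^{-s-|x|^2/4s}}{4\pi s},\\
\mathcal Rg(t)=\int_0^tG_s*g(t-s)\,ds .
\end{gather*}
By Eq.~(\ref{lip}), for bounded $\gamma$ and $I_T$ there is a unique global solution for every bounded, uniformly continuous initial state. We shall use
\begin{equation}
\|G_s\|_1=e^{-s},\qquad\int_0^\infty\|\nabla G_s\|_1\,ds=\frac\pi2 .\label{G}
\end{equation}
We also fix a real low-pass kernel $\chi$, with $\hat\chi$ smooth, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. We write $\chi_\Lambda(x)=\Lambda^2\chi(\Lambda x)$.

Two classes of targets are considered. A {\it general target} of amplitude $M$ is any solution of
\begin{equation}
\partial_t\phi_T=(\nabla^2-1)\phi_T+J(x,t),\qquad|J|\le M,\label{target}
\end{equation}
with $J$ measurable. Every stationary profile with bounded $\phi_T$ and $\nabla^2\phi_T$ qualifies, including squares and frozen snapshots. So does every solution of Eq.~(\ref{model}) under any bounded whole-field control, with $J=I+u$. The reference is $I_T=\chi_\Lambda*J$, a smoothed version of the illumination that writes the target.

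A {\it natural target} is a solution of Eq.~(\ref{model}) with $u=0$ that is bounded for all $t\in\mathbb R$. These are the trajectories on the attractor: unstable stationary patterns, periodic orbits, and the STC itself. The reference is then the recorded intensity $I_T=I[\phi_T]$.

Our results are as follows, with $w=\phi-\phi_T$ and with $P,q,L,a$ arbitrary.

{\bf Theorem 1.} {\it For all $M,\varepsilon>0$ there are a bandwidth $\Lambda$ and a smooth, static, $L$-periodic gain $\gamma(x)$ supported in $\omega$ such that, for every general target of amplitude $M$, every initial state and all $t\ge0$,}
\begin{equation}
\|E[\phi(t)]-E[\phi_T(t)]\|\le\varepsilon+e^{-t}\|w(0)\| .\label{thm1}
\end{equation}

The intensity error is at most $2P$ times this bound. Thus the pattern is reproduced everywhere, including the gaps between the patches.

{\bf Theorem 2.} {\it There are an explicit gain $\gamma(x,t)$ supported in $\omega$, periodic and piecewise constant in space and time, and a constant $A$, such that for every natural target, every initial state and all $t\ge0$,}
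\begin{equation}
\|w(t)\|\le A\,e^{-t/4}\|w(0)\| .\label{thm2}
\end{equation}
{\it The gain and $A$ depend only on $P,q,L,a$. The control signal also decays as $e^{-t/4}$.}

We begin with general targets. The idea is to tolerate very large phase errors, provided they are confined to thin channels. Since $|e^{i\phi}|=1$, such channels contribute little to the field. Our tools come from the duality proof of Runge's theorem for the heat equation \cite{runge} and from approximation in measure \cite{falco}. Related uses of a few distant sources appear in active cloaking \cite{cassier}. The new point is that a single static multiplier serves for all band-limited signals at once, so that it can be placed inside a nonlinear feedback loop. By a cell we mean a lattice translate of $C_0=[0,L]^2$.

{\bf Lemma.} {\it For all $\Lambda,\eta>0$ there are an $L$-periodic set $Q$ and a smooth $L$-periodic $\gamma$ supported in $\omega$ such that every cell $C$ has $|C\setminus Q|\le\eta$ and}
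\begin{equation}
\int_{C\cap Q}\big|\mathcal R[(1-\gamma)f](x,t)\big|\,dx\le\eta\sup|f|\label{lemma}
\end{equation}
{\it for all $t\ge0$ and all bounded measurable $f$ with $f(\cdot,t)\in B_{2\Lambda}$.}

To prove this, divide $C_0$ into a grid of squares of side $\delta$. Shrink each to a slightly smaller concentric closed square, losing a total area of at most $\eta$. Call their union $Q_0$, and let $Q$ be its periodic extension. The complement of $Q$ is an open network of channels. It is connected, which is where two dimensions are needed, and it contains the centres of the patches.

Put $\zeta=\chi_{3\Lambda}$, so that $f=\zeta*f$. For bounded periodic $g$, define
\[
\mathcal Tg(x,z,s)=\int G_s(x-y)\,g(y)\,\zeta(y-z)\,dy .
\]
This belongs to $X=L^1(Q_0\times\mathbb R^2\times(0,\infty))$, and for $x\in Q_0$,
\[
\mathcal R[gf](x,t)=\int_0^t\!ds\int dz\;\mathcal Tg(x,z,s)\,f(z,t-s).
\]
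By translation invariance it therefore suffices to find $\gamma$ with $\|\mathcal T(1-\gamma)\|_X\le\eta$.

The admissible $\gamma$ form a linear space. By the Hahn--Banach theorem, the infimum of this norm equals $\langle\psi,\mathcal T1\rangle$ for some $\psi(x,z,s)$ with $|\psi|\le1$ that annihilates every admissible $\mathcal T\gamma$. Fubini's theorem gives $\langle\psi,\mathcal Tg\rangle=\int_{C_0}gH$, where $H$ is the periodic function
\begin{multline*}
H(y)=\sum_{\ell\in L\mathbb Z^2}\int_{Q_0}\!dx\int dz\int_0^\infty\!ds\;\psi(x,z,s)\\
\times G_s(x-\ell-y)\,\zeta(y+\ell-z).
\end{multline*}
This function has three properties.

(i) It is Lipschitz with constant
\[
c_0=\tfrac\pi2\|\zeta\|_1+\|\nabla\zeta\|_1,
\]
independent of $\delta$. This follows from Eq.~(\ref{G}), because the sets $Q_0-\ell$ are disjoint.

(ii) It vanishes on $\omega$, because $\int_{C_0}\gamma H=0$ for all admissible $\gamma$.

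(iii) It is real analytic outside $Q$. Indeed, let $y_0$ be at distance $d>0$ from $Q$, and let $y\in\mathbb C^2$ satisfy $|y-y_0|<d/4$. For $x\in Q_0$ put $r=|x-\ell-y_0|\ge d$. Then
\[
{\rm Re}\,(x-\ell-y)^2\ge(3r/4)^2-(r/4)^2=r^2/2,
\]
so that $|G_s(x-\ell-y)|\le e^{-s-r^2/8s}/4\pi s$. Moreover $\zeta$ is entire, and $|\zeta(y+\ell-z)|$ is at most a constant times $(1+|y_0+\ell-z|)^{-3}$, since $\hat\zeta$ is smooth with compact support. These bounds are integrable and summable, so $H$ is holomorphic near $y_0$.

By (ii), (iii) and connectedness, $H$ vanishes on all the channels. Every point lies within $\delta/2$ of a channel, so (i) gives $|H|\le c_0\delta/2$. The infimum, $\int_{C_0}H$, is thus at most $L^2c_0\delta/2$. This is less than $\eta$ for small $\delta$, which proves the Lemma.

To deduce Theorem 1, take $\Lambda>2q$ and put $f=I[\phi]-I_T$. Whatever the state of the valve, $f(\cdot,t)\in B_{2\Lambda}$ and
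\[
|f|\le M_1:=P+\|\chi\|_1M .
\]
Since $I[\phi]+u=I_T+(1-\gamma)f$, subtracting Eq.~(\ref{target}) from Eq.~(\ref{model}) gives
\begin{equation}
\begin{split}
w&=G_t*w(0)+\mathcal R[\chi_\Lambda*J-J]+v,\\
v&=\mathcal R[(1-\gamma)f].
\end{split}\label{split}
\end{equation}
We have $\|\chi_\Lambda*G_s-G_s\|_1\le\Lambda^{-1}\||x|\chi\|_1\|\nabla G_s\|_1$. The second term of $w$ is therefore at most $c_1M/\Lambda$, with $c_1=\frac\pi2\||x|\chi\|_1$. Next,
\[
|e^{i\phi}-e^{i\phi_T}|\le|w-v|+\min\{2,|v|\},
\]
and by the Lemma the last term has integral at most $\eta(2+M_1)$ over each cell. The constant
\[
S_*=\sup_x\sum_C\sup_{y\in C}|S(x-y)|
\]
is finite, because $S=S*\chi_{2q}$ is the convolution of an integrable function with a rapidly decreasing one. Convolving with $S$, we find
\begin{multline*}
\|E[\phi]-E[\phi_T]\|\le e^{-t}\|w(0)\|\\+c_1M/\Lambda+S_*\eta(2+M_1).
\end{multline*}
Choosing $\Lambda$ large and then $\eta$ small proves Theorem 1. The mask can be computed once and for all by minimizing the convex functional $\|\mathcal T(1-\gamma)\|_X$, which involves neither the target nor the nonlinearity.

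We now turn to natural targets, where the residual $\varepsilon$ must be removed. Such a target satisfies $\phi_T(t)=\int_0^\infty G_s*I[\phi_T(t-s)]\,ds$, and hence
\begin{equation}
\phi_T(t)\in B_{2q},\qquad\|\phi_T(t)\|\le P .\label{natural}
\end{equation}
The error obeys
\begin{equation}
w=G_t*w(0)+v,\qquad v=\mathcal R[(1-\gamma)f],\label{err}
\end{equation}
where $f=I[\phi]-I[\phi_T]\in B_{2q}$ and $\|f\|\le\min\{P,2P\|w\|\}$.

We use masks that agree with the uniform gain $1$ in all their low harmonics. For $n\ge1$, divide $[-a/2,a/2]$ into $2n+1$ pixels of width $p=a/(2n+1)$, with centres $\xi_j=jp$, $|j|\le n$. Define the quadrature weights
\[
\beta_j=\frac1L\int_0^L\prod_{i\ne j}\frac{\sin[\pi(\xi-\xi_i)/L]}{\sin[\pi(\xi_j-\xi_i)/L]}\,d\xi .
\]
Let $g_n$ be the $L$-periodic function equal to $\beta_jL/p$ on pixel $j$ and to zero off the pixels. The mask of order $n$ is
\begin{equation}
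\gamma_n(x)=g_n(x_1)\,g_n(x_2).\label{mask}
\end{equation}

Trigonometric Lagrange interpolation is exact up to degree $n$, so
\[
\sum_j\beta_je^{-2\pi i\nu\xi_j/L}=\delta_{\nu0}\qquad(|\nu|\le n).
\]
The Fourier coefficients of $g_n$ are these sums times $\sin(\pi\nu p/L)/(\pi\nu p/L)$. Thus $\gamma_n$ has mean $1$ and no other harmonic below $2\pi(n+1)/L$. While $\gamma_n$ is applied, the spectrum of $v$ in Eq.~(\ref{err}) therefore lies in
\begin{equation}
|k|\ge R_n:=2\pi(n+1)/L-2q .\label{gap}
\end{equation}
This holds however large the error is.

The size of the mask grows only exponentially with $n$. Since $a\le L/2$, each denominator in $\beta_j$ has modulus at least $2|j-i|p/L$. Using $(n+j)!\,(n-j)!\ge n!^2\ge(n/e)^{2n}$ and $p\ge a/3n$, we get $|\beta_j|\le(3eL/2a)^{2n}$. Hence $\|g_n\|\le(4L/a)^{3n}$, and
\begin{equation}
\|1-\gamma_n\|\le\Gamma_n:=1+(4L/a)^{6n}.\label{size}
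\end{equation}

The first step is to show that one static mask holds all natural targets. The mask writes a strong, fine ripple $v$, but light diffracted by this ripple must scatter many times on the target before it can pass the aperture. To quantify this, take $n$ large and let $N$ be the largest integer with $(2N+1)q<R_n$. By Eq.~(\ref{natural}), the Taylor polynomial $\sum_{j\le N}(i\phi_T)^j/j!$ lies in $B_{2qN}$. Its product with $v$ has no spectrum in $|k|\le q$, and is annihilated by $S$. Only the Taylor remainder survives:
\begin{equation}
\|S*(e^{i\phi_T}v)\|\le\epsilon_n\|v\|,\qquad\epsilon_n=\frac{P^{N+1}}{(N+1)!}.\label{invisible}
\end{equation}
As $N$ grows linearly with $n$, the factorial beats Eq.~(\ref{size}), and $\Gamma_n\epsilon_n\to0$. We fix $n$ with $8P\Gamma_n\epsilon_n\le1$, and set
\[
b=4P\Gamma_n,\qquad\rho=b^{-2}.
\]

Apply $\gamma_n$ from time $0$, and define
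\[
Y(t)=\Gamma_n\int_0^te^{-(t-s)}\|f(s)\|\,ds\ge\|v(t)\|.
\]
Write $e^{iw}-1=(e^{iw}-e^{iv})+iv+(e^{iv}-1-iv)$. Equations~(\ref{lip}), (\ref{err}) and (\ref{invisible}) then give
\[
\|f\|\le2P\big(e^{-t}\|w(0)\|+\epsilon_nY+Y^2/2\big).
\]
Since $\dot Y=-Y+\Gamma_n\|f\|$, it follows that, as long as $bY\le1$,
\[
\dot Y\le-\tfrac12Y+\tfrac12b\,e^{-t}\|w(0)\|,
\]
and so $Y\le b\|w(0)\|(e^{-t/2}-e^{-t})$. If $\|w(0)\|\le\rho$, this keeps $bY\le1/4$, so the condition never fails. We have shown that
\begin{equation}
\|w(0)\|\le\rho\ \Rightarrow\ \|w(t)\|\le(1+b)e^{-t/2}\|w(0)\| .\label{hold}
\end{equation}

The second step brings a large error into this basin. We apply a mask of higher order $m\ge n$ for a time $t_1$, and then switch the gain off for a short time $h$. Alternating control of the low modes with free decay of the high ones is the idea of Lebeau and Robbiano \cite{LR}. Here the first stage needs no knowledge of the state, thanks to Eq.~(\ref{gap}).

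If $v$ has spectrum in $|k|\ge R$ and $hR^2\ge1$, then
\begin{equation}
\|G_h*v\|\le c_2\,e^{-hR^2/18}\|v\|,\label{decay}
\end{equation}
with $c_2$ depending only on $\chi$. Indeed, $\chi_{R/3}*v=0$, so $G_h$ may be replaced by $G_h-\chi_{R/3}*G_h$. After rescaling $x$ by $\sqrt h$, this kernel has transform
\[
e^{-h}e^{-|k|^2}\big[1-\hat\chi(3k/R\sqrt h)\big],
\]
which vanishes for $|k|\le R\sqrt h/3$. Its Sobolev $H^2$ norm is $O(e^{-hR^2/18})$, and in two dimensions that norm controls the $L^1$ norm of the kernel.

At time $t_1$ we have $\|v\|\le P\Gamma_m$. During the pause, the forcing $f$ adds at most $Ph$. Therefore
\[
\|w(t_1+h)\|\le e^{-t_1}\|w(0)\|+c_2P\Gamma_me^{-hR_m^2/18}+Ph .
\]
Take $h=\rho/3P$. Next take $m$ so large that $hR_m^2\ge1$ and the middle term is at most $\rho/3$. This is possible because $R_m^2$ grows quadratically in $m$, and $\ln\Gamma_m$ only linearly. Finally put $W=2P\Gamma_m$ and $t_1=\ln(1+3W/\rho)$. Then
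\begin{equation}
\|w(0)\|\le W\ \Rightarrow\ \|w(t_1+h)\|\le\rho .\label{capture}
\end{equation}

The gain of Theorem 2 repeats a cycle of three stages: $\gamma_m$ for a time $t_1$, zero for a time $h$, and $\gamma_n$ for a time
\[
t_2=4\ln(1+b)+(4W+1)(t_1+h).
\]
Let $t_c=t_1+h+t_2$ be the period. At all times $\|1-\gamma\|\le\Gamma_m$, so Eq.~(\ref{err}) and Gronwall's inequality give
\begin{align}
\|w(t)\|&\le e^{-t}\|w(0)\|+W/2,\label{abs}\\
\|w(t)\|&\le e^{W(t-t')}\|w(t')\|\qquad(t\ge t').\label{gron}
\end{align}
Consider a cycle that starts with $\|w\|\le W$. By Eqs.~(\ref{hold}), (\ref{capture}) and (\ref{gron}), it multiplies the error by at most
\[
(1+b)\,e^{W(t_1+h)-t_2/2}=e^{-t_c/4}.
\]
All later cycles then also start with $\|w\|\le W$. If instead $\|w(jt_c)\|>W$, Eq.~(\ref{abs}) gives
\[
\|w(jt_c)\|\le2e^{-jt_c}\|w(0)\|.
\]
We use Eq.~(\ref{gron}) once for the cycle in which the error passes from the second case to the first, and once for the last, incomplete cycle. This yields Eq.~(\ref{thm2}) with $A=2e^{(2W+1)t_c}$. Since $\|u\|\le2P\Gamma_m\|w\|$, Theorem 2 is proved.

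Neither gain depends on the particular target. Both estimates also hold from any state, so switching between targets requires only a change of $I_T$ (for Theorem 2, at the start of a cycle).

Theorem 1 tolerates some imperfections of the control arm. By Eq.~(\ref{split}), an additive error in $u$ increases the bound (\ref{thm1}) by at most its supremum. In particular, $\gamma f$ is uniformly Lipschitz in $x$, so finitely many independent pixels per patch suffice.

A delay $\theta\le1$ replaces $\gamma f(t)$ by $\gamma f(t-\theta)$, where we set $f=0$ at negative times. The Lemma applies to the delayed signal, and Eq.~(\ref{split}) acquires the extra term $\mathcal R[f-f(\cdot-\theta)]$. Using $\|\partial_sG_s\|_1\le e^{-s}(1+1/s)$, we bound this term by
\begin{multline*}
M_1\Big(\theta+\int_0^\infty\|G_{s+\theta}-G_s\|_1\,ds\Big)\\
\le M_1\theta\,[5+\ln(1/\theta)] .
\end{multline*}
This penalty is independent of the size and spacing of the patches.

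The cost of sparsity is amplitude. The gain of Theorem 2 is explicit but can be extremely large, and the Lemma gives no bound on the gain of Theorem 1. Camera noise is amplified accordingly.

For patterns foreign to the free dynamics, no controller can avoid large amplitudes. Suppose that some $u$, supported in $\omega$ and with $|u|\le U$, eventually keeps the intensity within $\varepsilon$ of a stationary picture $I_*$. Put $\phi_*=(1-\nabla^2)^{-1}I_*$. The kernel of this inverse is $K_0(|x|)/2\pi$, whose mass outside radius $d$ is $dK_1(d)$, with $K_0,K_1$ the modified Bessel functions. At distance $d$ or more from $\omega$, we thus have $\limsup_{t\to\infty}|\phi-\phi_*|\le\varepsilon+UdK_1(d)$. At a point $x_0$ at distance $2d$ from $\omega$, it follows that
\begin{multline*}
|I[\phi_*]-I_*|(x_0)\le\varepsilon\\
+2P\Big(\varepsilon+UdK_1(d)+2\int_{|z|>d}|S(z)|\,dz\Big).
\end{multline*}
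The left side measures how far $I_*$ is from being a free stationary pattern. If it stays of order one, then for small $\varepsilon$ and large $d$ the amplitude $U$ must be at least of order $e^d/\sqrt d$. A real valve saturates, unlike the Kerr model (\ref{model}). Its usable spacing will therefore be limited by dynamic range and noise, and we do not claim that wide gaps are within reach of present devices.

In conclusion, real-space control of STC in the LCLV model has no minimum controlled area and no critical density of controlled patches. A pointwise feedback on arbitrarily small and distant patches displays, to any accuracy, everything that whole-field control can display. It also locks the system exactly onto any trajectory of its attractor, from any initial state and at any pump.

\begin{thebibliography}{99}
\bibitem{review} S. Boccaletti, C. Grebogi, Y.-C. Lai, H. Mancini and D. Maza, Phys. Rep. {\bf 329}, 103 (2000).
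\bibitem{filter} A.V. Mamaev and M. Saffman, Phys. Rev. Lett. {\bf 80}, 3499 (1998); E. Benkler, M. Kreuzer, R. Neubecker and T. Tschudi, Phys. Rev. Lett. {\bf 84}, 879 (2000).
\bibitem{pastur} L. Pastur, L. Gostiaux, U. Bortolozzo, S. Boccaletti and P.L. Ramazza, Phys. Rev. Lett. {\bf 93}, 063902 (2004).
\bibitem{ramazza} P.L. Ramazza, U. Bortolozzo and S. Boccaletti, arXiv:nlin/0502021.
\bibitem{mendoza} C. Mendoza, J. Bragard, P.L. Ramazza, J. Mart\'{\i}nez-Mardones and S. Boccaletti, Math. Biosci. Eng. {\bf 4}, 523 (2007).
\bibitem{huqu} G. Hu and Z. Qu, Phys. Rev. Lett. {\bf 72}, 68 (1994).
\bibitem{grigoriev} R.O. Grigoriev, M.C. Cross and H.G. Schuster, Phys. Rev. Lett. {\bf 79}, 2795 (1997).
\bibitem{titi} A. Azouani and E.S. Titi, Evol. Equ. Control Theory {\bf 3}, 579 (2014).
\bibitem{azmi} B. Azmi, K. Kunisch and S.S. Rodrigues, arXiv:2111.01329.
\bibitem{phan} D. Phan and S.S. Rodrigues, arXiv:1608.02412.
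\bibitem{bombach} C. Bombach and M. Ragni, arXiv:2607.26883.
\bibitem{firth} G. D'Alessandro and W.J. Firth, Phys. Rev. Lett. {\bf 66}, 2597 (1991); R. Neubecker, G.-L. Oppo, B. Thuering and T. Tschudi, Phys. Rev. A {\bf 52}, 791 (1995).
\bibitem{runge} B.F. Jones, Jr., Proc. Amer. Math. Soc. {\bf 52}, 289 (1975); R. Diaz, Proc. Amer. Math. Soc. {\bf 80}, 643 (1980).
\bibitem{falco} J. Falc\'o and P.M. Gauthier, arXiv:2002.10129.
\bibitem{cassier} M. Cassier, T. DeGiovanni, S. Guenneau and F. Guevara Vasquez, arXiv:2203.02075.
\bibitem{LR} G. Lebeau and L. Robbiano, Commun. Partial Differ. Equ. {\bf 20}, 335 (1995).
\end{thebibliography}

\end{document}
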